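# Why the Magnetic Part of the Casimir Force Is Carried by Evanescent Waves: Exact Formulas for the Evanescent and Propagating Fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Casimir force is shared between evanescent and propagating waves. For arbitrary passive layered magnetodielectric plates, at any separation and nonzero temperature, each fraction is expressed exactly as a Matsubara sum of nonoscillating integrals. The zero-frequency reflection coefficients enter only the evanescent fraction. We also derive a material-independent bound on the contribution of low-frequency propagating waves. For Au-Ni and Ni-Ni plates, these results reverse the recent conclusion of Klimchitskaya, Korikov and Mostepanenko that magnetic properties act through transverse electric propagating waves. In their own model, at 300 K and separations up to 6 μm, magnetism changes the propagating fraction by less than $1.2\times10^{-7}$ of the classical Casimir force. For any causal permeability with absorption in the same band, the magnetic effect belongs to transverse electric evanescent waves, with an explicitly bounded error. The same waves carry the whole Drude–plasma difference that survives at vanishing relaxation. Finally, the separate fractions in the Drude model are shown to diverge logarithmically with the frequency cutoff.

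## 1. Introduction

Casimir [1] predicted that two ideal mirrors attract each other because they modify the vacuum fluctuations of the electromagnetic field. Lifshitz [2] extended this result to real materials at nonzero temperature. His force can be written as a sum over imaginary Matsubara frequencies or as an integral over real frequencies [3]. The second form separates the waves that propagate in the gap from the evanescent ones.

Several precise experiments with Au and Ni surfaces [4–6] disagree with the Lifshitz theory if conduction electrons are described by the Drude model, and agree with it for the dissipationless plasma model. To understand this Casimir puzzle, one would like to know which waves are responsible for the difference.

For nonmagnetic metals, the large thermal correction was traced to low-frequency evanescent waves with the transverse electric (TE) polarization [7,8]. Svetovoy [8] found the evanescent and propagating parts of the thermal force in the limits of large and small separations. Intravaia and Henkel related the effect to eddy currents [9]. For the transverse magnetic (TM) polarization, the contribution of surface plasmons was evaluated in the plasma model at zero temperature [10,11]. The four fractions of the full force for Au plates were computed in Ref. [12], and those results underlie the interpretation of a recent reflection experiment [13].

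For ferromagnets, the permeability affects the Matsubara sum essentially through its zero-frequency term alone [14]. Guérout et al. [15] described the low-frequency magnetic and eddy-current modes at fixed lateral wave number. Klimchitskaya, Korikov and Mostepanenko [16] then divided the force for Au-Ni and Ni-Ni plates at the light cone. They integrated the evanescent fraction numerically and found the propagating one by subtraction. They concluded that the permeability acts only through TE propagating waves, and hence that the Drude model fails for such waves in magnetic metals.

In this article, both fractions are calculated analytically and independently of each other. The resulting Eqs. (19) and (20) hold for all passive layered plates and, to our knowledge, are new. They show that the magnetic effect is carried by TE *evanescent* waves. A separate bound, Eq. (12), excludes the conclusion of Ref. [16] even for the noncausal permeability used there. All numbers quoted below are evaluations of closed formulas.

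Section 2 establishes the required analytic properties of reflection. Section 3 bounds the contribution of low-frequency propagating waves, and Section 4 gives the exact formulas. Sections 5 and 6 treat the dependence on the permeability and on the permittivity model. A discussion and conclusions follow in Sections 7 and 8.

## 2. The Lifshitz Formula in Terms of Real Frequencies for Passive Plates

Two plates, $m=1,2$, are separated by a vacuum gap of width $a$ at temperature $T>0$. A negative force per unit area means attraction. Each polarization is treated separately, and its index is omitted where possible.

We put $s=-i\omega/c$ and $q^2=k^2+s^2$, where $k$ is the lateral wave number, and use $(\omega,q)$ as independent variables. Let

$$
f(\omega,q)=\frac{r_1r_2e^{-2aq}}{1-r_1r_2e^{-2aq}},\qquad r_m=\frac{q-Y_m}{q+Y_m}. \tag{1}
$$

For a homogeneous semispace,

$$
Y_{\rm TE}=\frac p\mu,\qquad Y_{\rm TM}=\frac p\varepsilon,\qquad p^2=q^2+(\varepsilon\mu-1)s^2 . \tag{2}
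$$

Evanescent waves have $q>0$. Propagating waves have $q=us$, where $0<u\le1$ is the cosine of the angle of incidence. For a weight $w(\omega)$ we define

$$
F^{\rm evan}[w]=-\frac1{\pi^2}\int_0^\infty q^2dq\int_0^\infty\frac{d\omega}{\omega}\,w(\omega)\,{\rm Im}f(\omega,q), \tag{3}
$$

$$
F^{\rm prop}[w]=\frac1{\pi^2c^3}\int_0^1u^2du\int_0^\infty d\omega\,\omega^2w(\omega)\,{\rm Re}f(\omega,us). \tag{4}
$$

The fractions of the force, Eqs. (9) and (10) of Ref. [16], correspond to $w=\Theta$, the mean oscillator energy. This weight and our unit of force are

$$
\Theta(\omega)=\frac{\hbar\omega}2\coth\frac{\hbar\omega}{2k_BT},\qquad F_*=\frac{\zeta(3)k_BT}{8\pi a^3}. \tag{5}
$$

Here $F_*$ is the magnitude of the classical force between nonmagnetic Drude plates. Real-frequency integrands are understood as weak limits from ${\rm Im}\,\omega>0$. Thus, real poles of a lossless model at $\omega>0$ contribute delta lines.

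A function is called *positive real* if it is analytic for ${\rm Re}\,s>0$, has a nonnegative real part there, and is real for real $s$. Sums of such functions, and reciprocals of nonzero ones, are again positive real. We use the Herglotz–Cauer theorem [17,18], by which any positive real function has the form

$$
h(i\xi)=b\,\xi+\frac2\pi\int_{[0,\infty)}\frac{\xi\,d\rho(\nu)}{\nu^2+\xi^2},\qquad b\ge0 . \tag{6}
$$

The measure $\rho$ is nonnegative, and $d\rho={\rm Re}\,h(\nu+i0)\,d\nu$ for $\nu>0$.

By a *passive plate* we mean a finite stack of homogeneous isotropic layers on a semispace, with $s(\varepsilon-1)$ and $s(\mu-1)$ positive real in each medium. This covers the Drude, plasma, Lorentz and Debye models, as well as any constant $\mu\ge1$.

We need reflection at complex $k$ in the domain

$$
{\rm Re}\,s>|{\rm Im}\,k| , \tag{7}
$$

which is familiar from relativistic dispersion relations [19]. Put $(\alpha,\beta)=(s\varepsilon,s\mu)$ for TE and $(s\mu,s\varepsilon)$ for TM. Then ${\rm Re}\,\alpha\ge{\rm Re}\,s$ and ${\rm Re}\,\beta\ge{\rm Re}\,s$. The tangential fields $U,V$ are continuous functions of the depth $z$ and satisfy

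$$
U'=-\beta V,\qquad V'=-(\alpha+k^2/\beta)U .
$$

The quantity in Eq. (1) is $Y=sV(0)/U(0)$, evaluated for the solution that decays in the substrate. The field equations give

$$
-\frac d{dz}{\rm Re}(V\bar U)={\rm Re}\Big(\alpha+\frac{k^2}\beta\Big)|U|^2+{\rm Re}\,\beta\,|V|^2 .
$$

Writing $k^2=|k|^2+2ik\,{\rm Im}\,k$, we find

$$
{\rm Re}\Big(\alpha+\frac{k^2}\beta\Big)\ge({\rm Re}\,s-|{\rm Im}\,k|)\Big(1+\Big|\frac k\beta\Big|^2\Big)>0 .
$$

Hence the flux ${\rm Re}(V\bar U)$ strictly decreases with depth for every nonzero solution.

In the substrate, the solution $U=e^{-pz}$ would have constant flux if ${\rm Re}\,p=0$. That case is therefore excluded, and the root with ${\rm Re}\,p>0$ is analytic. Its flux tends to zero at infinite depth, so the flux at the surface is positive. It follows that $U(0)\ne0$, that $Y$ is analytic, and that ${\rm Re}(Y/s)>0$ throughout the domain (7).

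Both families of waves stay in this domain when ${\rm Re}\,s>0$. At fixed $u$, we have $|{\rm Im}\,k|=\sqrt{1-u^2}\,{\rm Re}\,s$. At fixed $q>0$,

$$
2({\rm Im}\,k)^2=|s^2-q^2|+{\rm Re}\,s^2-q^2<|s^2|+{\rm Re}\,s^2=2({\rm Re}\,s)^2 .
$$

Thus, **$Y/s$ is positive real both at fixed $u$ and at fixed $q$.** In particular, for $\omega=i\xi$ one has $Y>0$, $|r|<1$ and

$$
|f(i\xi,q)|\le(e^{2aq}-1)^{-1}. \tag{8}
$$

In applications we take semispaces at $T=300$ K with

$$
\varepsilon(i\xi)=1+\frac{\omega_p^2}{\xi(\xi+\gamma)}, \tag{9}
$$

where $\gamma=0$ for the plasma model. The parameters are those of Ref. [16]:

- For Au, $\hbar\omega_p=9.0$ eV, $\hbar\gamma=0.035$ eV and $\mu=1$.
- For Ni, $\hbar\omega_p=4.89$ eV, $\hbar\gamma=0.0436$ eV, and the static permeability is $\mu_0=110$.

## 3. Bound on the Contribution of Low-Frequency Propagating Waves

At fixed $u$, the coefficient $r=(u-Y/s)/(u+Y/s)$ is analytic and has modulus below unity. Therefore

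$$
h_u=1+2f(\omega,us)=\frac{1+r_1r_2e^{-2aus}}{1-r_1r_2e^{-2aus}}
$$

is positive real, and $h_u(i\xi)\le\coth(au\xi/c)$. Such use of passivity in the Casimir problem goes back to Ref. [20], and bandwidth bounds from Eq. (6) are a standard tool [18]. Since $h_u$ is bounded as $\xi\to\infty$, Eq. (6) holds with $b=0$ and some measure $\rho_u$. Thus,

$$
{\rm Re}f\,d\omega=\tfrac12(d\rho_u-d\omega),\qquad 
\int\frac{d\rho_u(\omega)}{\omega^2+\eta^2}=\frac{\pi}{2\eta}h_u(i\eta)\quad(\eta>0). \tag{10}
$$

The contribution of the band $0<\omega\le\Omega$ to $F^{\rm prop}[\Theta]$ is then a term independent of the plates plus

$$
J=\frac1{2\pi^2c^3}\int_0^1u^2du\int_{(0,\Omega]}\omega^2\Theta\,d\rho_u\ \ge0 .
$$

Because $\Theta$ is increasing, within the band we have

$$
\omega^2\Theta(\omega)\le\Omega^2\Theta(\Omega)\frac{\Omega^2+\eta^2}{\omega^2+\eta^2}.
$$

Put $x=a\Omega/c$ and $\kappa=a\eta/c$. Using Eq. (10) and $\coth y\le1/y+y/3$, we obtain

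$$
J\le\frac{\Theta(\Omega)\,x^2}{8\pi a^3}\Big(1+\frac{x^2}{\kappa^2}\Big)\Big(1+\frac{\kappa^2}6\Big).
$$

The choice $\kappa^2=\sqrt6\,x$ gives

$$
0\le J\le B(\Omega)\equiv\frac{\Theta(\Omega)}{8\pi a^3}\,x^2\Big(1+\frac x{\sqrt6}\Big)^2 . \tag{11}
$$

**For any two pairs of passive plates, the contributions of propagating waves with $\omega\le\Omega$ differ by at most $B(\Omega)$ per polarization.** By positivity, the same bound holds for any part of this band. The derivation used only that, at fixed angle, $r$ is analytic, real for real $s$, and bounded by unity. It therefore also covers nonlocal mirrors with these properties.

The Ni permeability of Ref. [16] is defined in three pieces:

- $\mu=\mu_0$ below $\omega_1=2\pi\times10^5$ rad/s.
- The Debye form $\mu=1+(\mu_0-1)/(1-i\omega/\omega_{ch})$, with $\omega_{ch}=2\pi\times10^7$ rad/s, between $\omega_1$ and $\omega_2=6\pi\times10^9$ rad/s.
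- $\mu=1$ above $\omega_2$.

This function is not causal as a whole. On each of the two lower intervals, however, it coincides with a passive model, so Eq. (11) applies to each interval separately.

Let $\Delta_\mu$ denote the change on replacing $\mu=1$ by the actual permeability. Above $\omega_2$ the integrand does not change. At $a=6$ μm one has $a\omega_2/c=3.8\times10^{-4}$. Consequently, for $a\le6$ μm,

$$
|\Delta_\mu F^{\rm prop}|\le B(\omega_1)+B(\omega_2)<1.2\times10^{-7}F_* . \tag{12}
$$

This holds for both polarizations, both permittivity models, and both Au-Ni and Ni-Ni plates. It requires no high-frequency cutoff.

For comparison, the Drude model gives $r_{\rm TE}=r_0=(\mu_0-1)/(\mu_0+1)$ at zero frequency. The magnetic part of the zero Matsubara term for Ni-Ni plates is therefore [14]

$$
-\frac{k_BT}{8\pi a^3}{\rm Li}_3(r_0^2)\approx-0.953\,F_* . \tag{13}
$$

Propagating waves fall short of this value by almost seven orders of magnitude.

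## 4. Fractions due to Evanescent and Propagating Waves in the Formalism of Imaginary Frequencies

We begin with a dispersion relation for $f$ at fixed $q>0$. Put $\tau=\tanh(aq/2)$ and $v_m=Y_m/q$, and define

$$
y_m=\frac{1-r_me^{-aq}}{1+r_me^{-aq}}=\tau+\frac{1-\tau^2}{\tau}\Big(1+\frac1{\tau v_m}\Big)^{-1}.
$$

Consider the class of nonzero functions $y$ for which $y/s$ is positive real. It contains the positive constants and, by Section 2, the functions $v_m$. It is closed under positive multiples, sums, and the operation $(y^{-1}+\tilde y^{-1})^{-1}$. Hence it contains $y_1$ and $y_2$. Moreover, $\tau\le y_m\le1/\tau$ on the imaginary frequency axis.

Direct substitution gives

$$
1+2f=\frac{g_++g_-}2,\qquad g_+=\frac2{y_1+y_2},\qquad g_-=\frac{2y_1y_2}{y_1+y_2}.
$$

The functions $sg_+$ and $g_-/s$ are positive real, and both $g_\pm(i\xi)$ lie in $[\tau,1/\tau]$. We apply Eq. (6) to these two functions. For $sg_+$, boundedness as $\xi\to0$ excludes an atom at $\nu=0$ and makes $\int d\rho/\nu^2$ finite. For $g_-/s$, boundedness as $\xi\to\infty$ gives $b=0$ and makes $\rho$ finite. In both cases,

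$$
g_\pm(i\xi)=g_\pm(i\infty)\pm\int_{(0,\infty)}\frac{\nu^2\,d\sigma_\pm(\nu)}{\nu^2+\xi^2}.
$$

The measures $\sigma_\pm$ are nonnegative, with masses $|g_\pm(0)-g_\pm(i\infty)|\le1/\tau-\tau=2/\sinh aq$. Values at zero frequency always mean the limit $\xi\to0$. With $\sigma_q=(\sigma_+-\sigma_-)/4$, we arrive at

$$
f(\omega,q)=f_\infty(q)+\int_{(0,\infty)}\frac{\nu^2\,d\sigma_q(\nu)}{\nu^2-\omega^2},\qquad \int|d\sigma_q|\le\frac1{\sinh aq}. \tag{14}
$$

The limit $f_\infty(q)=f(i\infty,q)$ need not vanish. High frequency at fixed $q$ means grazing incidence, where the plates do not become transparent.

Equation (14) gives ${\rm Im}f\,d\omega/\omega=(\pi/2)\,d\sigma_q$. Since $q^2/\sinh aq$ is integrable, Eq. (3) converges absolutely for every bounded weight. Introduce

$$
E(\xi)=\int_0^\infty q^2f(i\xi,q)\,dq,\qquad 
P(\xi)=\int_0^{\xi/c}q^2f(i\xi,q)\,dq,\qquad 
E_\infty=\int_0^\infty q^2f_\infty(q)\,dq. \tag{15}
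$$

For the weight $w_\xi=\omega^2/(\omega^2+\xi^2)$, with $\xi\ge0$, Eq. (14) immediately yields

$$
F^{\rm evan}[w_\xi]=-\frac1{2\pi}\,[E(\xi)-E_\infty]. \tag{16}
$$

We now evaluate the propagating fraction directly. Its frequency integral oscillates, so we insert the convergence factor

$$
W_\Lambda=\frac{4\Lambda^4}{(\omega^2+\Lambda^2)(\omega^2+4\Lambda^2)}
$$

and let $\Lambda\to\infty$. This procedure does not alter an absolutely convergent integral, such as Eq. (16).

For $\Lambda>\xi$, put $(\eta_0,\eta_1,\eta_2)=(\xi,\Lambda,2\Lambda)$. Partial fractions give

$$
\omega^2w_\xi W_\Lambda=\sum_{j=0}^2\frac{c_j\eta_j^4}{\omega^2+\eta_j^2},
$$

$$
c_0=W_\Lambda(i\xi),\qquad c_1=\frac{4\Lambda^2}{3(\xi^2-\Lambda^2)},\qquad c_2=\frac{4\Lambda^2}{3(4\Lambda^2-\xi^2)} .
$$

The left side vanishes at $\omega=0$, so a possible atom of $\rho_u$ there does not contribute. By Eq. (10), integrating ${\rm Re}f$ against $1/(\omega^2+\eta^2)$ gives $\pi f(i\eta,u\eta/c)/(2\eta)$. Substituting $q=u\eta_j/c$ in each term of Eq. (4), we get

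$$
F^{\rm prop}[w_\xi W_\Lambda]=\frac1{2\pi}\sum_{j=0}^2c_jP(\eta_j).
$$

As $\Lambda\to\infty$, the coefficients tend to $1$, $-4/3$ and $1/3$. By Eq. (8) and dominated convergence, $P(\Lambda)\to E_\infty$. Hence

$$
F^{\rm prop}[w_\xi]=\frac1{2\pi}\,[P(\xi)-E_\infty]. \tag{17}
$$

The thermal weight is a sum of the weights $w_\xi$. With $\xi_l=2\pi k_BTl/\hbar$,

$$
\Theta_L=2k_BT\,{\sum_{l=0}^{L}}'\,w_{\xi_l}\ \nearrow\ \Theta\qquad(L\to\infty), \tag{18}
$$

where the prime halves the term $l=0$. The weight $\Theta_L$ is a smooth ultraviolet regularization of $\Theta$ at the scale $\xi_L$. Section 6 shows that the Drude model requires one. Writing $F_L=F[\Theta_L]$, we obtain the main result. **For all passive plates, each polarization, and every $a$, $T$ and $L$,**

$$
\boxed{\,F_L^{\rm evan}=-\frac{k_BT}\pi\,{\sum_{l=0}^{L}}'\,[E(\xi_l)-E_\infty]\,} \tag{19}
$$

$$
\boxed{\,F_L^{\rm prop}=\frac{k_BT}\pi\,{\sum_{l=0}^{L}}'\,[P(\xi_l)-E_\infty]\,} \tag{20}
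$$

Their sum is

$$
-\frac{k_BT}\pi\,{\sum_{l=0}^{L}}'\int_{\xi_l/c}^\infty q^2f(i\xi_l,q)\,dq ,
$$

which converges to the usual Matsubara formula. The two fractions were derived separately, so this is a check on both.

Since $P(0)=0$, the usual zero-frequency term $F^0=-k_BT\,E(0)/(2\pi)$ appears **only in the evanescent fraction**. The $l=0$ term of the propagating fraction is $-k_BT\,E_\infty/(2\pi)$. It is fixed by the high-frequency response.

As a second check, the $l=0$ terms reproduce the large-separation limits of Ref. [8]. For two good nonmagnetic Drude metals, $E_\infty\simeq\zeta(3)/(4a^3)$. Each propagating fraction is then $-F_*$, and the TE evanescent one is $+F_*$. For an ideal metal facing a dielectric of large constant permittivity, $r_1r_2\to-1$ in the TM polarization as $\xi\to\infty$. The propagating and evanescent terms become $\frac34F_*$ and $-\frac74F_*$, as found there with the opposite sign convention.

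## 5. Dependence of the Fractions on Magnetic Properties for Au-Ni and Ni-Ni Plates

We first estimate how $E$ and $P$ respond to a change of the plates. On the imaginary axis, put $t=r_2e^{-2aq}$. Since $\partial r/\partial\ln Y=-(1-r^2)/2$ and $(1-r_1^2)(1-t^2)\le(1-r_1t)^2$,

$$
\Big|\frac{\partial f}{\partial\ln Y_1}\Big|=\frac{(1-r_1^2)|t|}{2(1-r_1t)^2}\le\frac1{4\sinh2aq}. \tag{21}
$$

The same holds for the second plate. Suppose that $\ln Y_m(i\xi,q)$ changes by at most $\lambda_m(\xi)$ for all $q$. Using $\int_0^\infty x^2dx/\sinh x=7\zeta(3)/2$, we find

$$
\frac{k_BT}\pi\max\{|\Delta E(\xi)|,|\Delta P(\xi)|\}\le\frac78F_*\,[\lambda_1(\xi)+\lambda_2(\xi)] . \tag{22}
$$

For the change $\Delta_\mu$, Eq. (2) gives

$$
0\le\Delta_\mu\ln p\le\frac{\varepsilon(\mu-1)}{2(\varepsilon-1)},\qquad 0\le\ln\mu\le\mu-1 .
$$

In both polarizations we may therefore take

$$
\lambda=(\mu-1)\frac{\varepsilon}{\varepsilon-1}. \tag{23}
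$$

Now take any causal passive permeability whose absorption vanishes above $\omega_2$:

$$
\mu(i\xi)=1+\int_{(0,\omega_2]}\frac{\nu^2\,dn(\nu)}{\nu^2+\xi^2},\qquad dn\ge0,\qquad\int dn=\mu_0-1. \tag{24}
$$

The shape of the absorption spectrum is arbitrary. With $M^2=\int\nu^2dn\le(\mu_0-1)\omega_2^2$, we have $\mu-1\le M^2/\xi^2$. Equations (9) and (23) then give

$$
\lambda(\xi)\le M^2\Big(\frac1{\xi^2}+\frac{1+\gamma/\xi}{\omega_p^2}\Big).
$$

The limit $\xi\to\infty$ of this estimate bounds $\Delta_\mu E_\infty$. Also, $E_{\rm TM}(0)=\zeta(3)/(4a^3)$ does not depend on $\mu$. Summing Eq. (22) in Eqs. (19) and (20), we conclude that

$$
|\Delta_\mu F^{\rm evan}_{{\rm TE},L}-\Delta_\mu F^0_{\rm TE}|,\quad
|\Delta_\mu F^{\rm prop}_{{\rm TE},L}|,\quad
|\Delta_\mu F^{\rm evan}_{{\rm TM},L}|,\quad
|\Delta_\mu F^{\rm prop}_{{\rm TM},L}|\ \le\ D_LF_*, \tag{25}
$$

where

$$
D_L=\frac78\sum_{m=1,2}M_m^2\left[\frac{\pi^2}{6\xi_1^2}+\frac{2L+\frac12+\gamma_mH_L/\xi_1}{\omega_{p,m}^2}\right],\qquad H_L=\sum_{l=1}^L\frac1l .
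$$

For Ni, $M^2/\xi_1^2<6.4\times10^{-7}$ and $M^2/\omega_p^2<7.1\times10^{-10}$. Hence $D_L<5\times10^{-6}$ for $L\le10^3$, that is, for cutoffs $\hbar\xi_L$ up to about 160 eV. **To this accuracy, at all separations and in both permittivity models, the entire magnetic effect belongs to TE evanescent waves.**

For Ni-Ni plates in the Drude model, $\Delta_\mu F_{\rm TE}^0$ is given by Eq. (13). For Au-Ni plates in the Drude model it is zero, because $r_{\rm TE}^{\rm Au}=0$ at zero frequency.

In the nonmagnetic plasma model, $Y_{\rm TE}$ does not depend on frequency at fixed $q$, so the TE evanescent fraction is exactly zero. For magnetic plasma plates, this fraction therefore equals $\Delta_\mu F^0_{\rm TE}$ up to $D_LF_*$. It does not vanish, contrary to Eq. (24) of Ref. [16]. Indeed, at zero frequency

$$
Y_{\rm TE}=\Big(\frac{q^2}{\mu_0^2}+\frac1{\mu_0\delta^2}\Big)^{1/2},\qquad \delta=\frac c{\omega_p},
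$$

which decreases with $\mu_0$. Since $r^{\rm Au}_{\rm TE}<0$, the term $\Delta_\mu F^0_{\rm TE}$ is strictly repulsive for Au-Ni plates. For $a\gg\sqrt{\mu_0}\,\delta_{\rm Ni}$ it approaches $3F_*(\sqrt{\mu_0}-1)\delta_{\rm Ni}/a$.

We can also locate the effect in frequency without any cutoff. Take the classical weight with a Lorentzian window of width $\eta$. By Eq. (16),

$$
F^{\rm evan}\Big[\frac{k_BT\,\eta^2}{\omega^2+\eta^2}\Big]=F^0+\frac{k_BT}{2\pi}E(\eta). \tag{26}
$$

This applies also to the untruncated Debye model, for which $\mu(i\eta)-1<7\times10^{-3}$ at $\eta=10^{12}$ rad/s. By Eqs. (22) and (23), the magnetic change of Eq. (26) then differs from $\Delta_\mu F^0$ by less than $0.007F_*$. Thus, the effect comes from evanescent waves at frequencies far below $c/(2a)$ when $a\le6$ μm.

## 6. Dependence of the Fractions on the Model of Dielectric Permittivity

Let $\Delta_\gamma$ denote the Drude result minus the plasma result, with the same permeability (24). In both models and both polarizations,

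$$
Y(i\infty,q)=\Big[q^2+\frac{\omega_p^2+M^2}{c^2}\Big]^{1/2}. \tag{27}
$$

Hence $\Delta_\gamma E_\infty=0$, and the $l=0$ terms of the propagating fractions coincide exactly.

For $\xi>0$, the susceptibilities $\varepsilon-1$ of the two models differ by the factor $1+\gamma/\xi$. The changes of $\ln p$ and $\ln\varepsilon$ have the same sign, and each is at most $\gamma/\xi$ in magnitude. We may thus take $\lambda=\gamma/\xi$ in Eq. (22), which gives

$$
|\Delta_\gamma F^{\rm evan}_{{\rm TE},L}-\Delta_\gamma F^0_{\rm TE}|,\quad
|\Delta_\gamma F^{\rm prop}_{{\rm TE},L}|,\quad
|\Delta_\gamma F^{\rm evan}_{{\rm TM},L}|,\quad
|\Delta_\gamma F^{\rm prop}_{{\rm TM},L}|\ \le\ \frac78F_*\frac{\gamma_1+\gamma_2}{\xi_1}H_L . \tag{28}
$$

The jump $\Delta_\gamma F^0_{\rm TE}$ is independent of $\gamma$. It is the eddy-current contribution discussed in Refs. [9,15]. By Eq. (28), **the Drude–plasma difference that survives as $\gamma\to0$ at fixed $L$ is purely TE evanescent, for magnetic and nonmagnetic metals alike.**

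At finite $\gamma$, the TE propagating fractions of the two models do differ, but this difference is not magnetic in origin. Applying Eq. (25) to each model shows that it agrees, to within $2D_LF_*$, with the difference for nonmagnetic plates having the same $\omega_p$ and $\gamma$.

Equation (28) also shows that each TM fraction is continuous at $\gamma=0$. The plasma TM evanescent fraction is set to zero in Refs. [13,16], but it is the limit of the Drude one and is generally nonzero. For example, at high temperature Eq. (19) reduces it to $-F_*+k_BT\,E_\infty/(2\pi)<0$. It consists of the delta lines of surface plasmons, whose contribution at $T=0$ is known [10,11]. These lines are lost if ${\rm Im}f$ is evaluated pointwise.

It remains to consider $L\to\infty$. In the plasma model,

$$
\ln Y(i\xi,q)-\ln Y(i\infty,q)=O(\xi^{-2})
$$

uniformly in $q$. By Eq. (22), the sum (19) converges. The sum (20) converges too, because the total force does.

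For the Drude model, in both polarizations,

$$
\xi\,\Delta_\gamma\ln Y\ \to\ -\frac{\gamma\,\omega_p^2}{2(c^2q^2+\omega_p^2+M^2)}\qquad(\xi\to\infty).
$$

By Eq. (21), $|\xi\,\Delta_\gamma f|\le(\gamma_1+\gamma_2)/(4\sinh2aq)$. Dominated convergence then gives

$$
\xi\,\Delta_\gamma E(\xi)\to-C,\qquad C=\sum_{m=1,2}\gamma_m\,\omega_{p,m}^2\frac{\partial E_\infty}{\partial\omega_{p,m}^2}>0 .
$$

The sign follows from Eq. (27): both reflection coefficients are negative, and their magnitudes increase with $\omega_p$. Summing over $l$, we obtain for each polarization in the Drude model

$$
F^{\rm evan}_L=\frac{\hbar C}{2\pi^2}\ln L+o(\ln L),\qquad 
F^{\rm prop}_L=-\frac{\hbar C}{2\pi^2}\ln L+o(\ln L). \tag{29}
$$

**The separate Drude fractions diverge, although their sum is finite.** In particular, the unregularized evanescent integral does not converge absolutely. Its thermal part is finite, because $\Theta-\hbar\omega/2$ is bounded.

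For $a\gg\delta_m$ and $M\ll\omega_p$, one has $E_\infty\simeq\zeta(3)[1-3(\delta_1+\delta_2)/a]/(4a^3)$. The coefficient of the logarithm becomes

$$
\frac{\hbar C}{2\pi^2}\simeq3F_*\,\frac{\gamma_1\delta_1+\gamma_2\delta_2}{a\,\xi_1}. \tag{30}
$$

This equals $F_*\times65\ {\rm nm}/a$ for Ni-Ni plates and $F_*\times47\ {\rm nm}/a$ for Au-Ni plates. Values of the full Drude fractions, such as those plotted in Refs. [12,16], are therefore meaningful only together with a cutoff. A cutoff dependence was found earlier for a different decomposition, into eddy-current and other modes [9].

## 7. Discussion

The total forces and the TM and TE contributions computed in Ref. [16] from the Matsubara formula are unaffected by our results. What changes is their division between the two kinds of waves.

In Ref. [16], the evanescent fraction was argued to be insensitive to $\mu$ because the magnetic response lies far below the frequency $c/(2a)$. That argument does apply to propagating waves, as the factor $x^2$ in Eq. (11) shows. It fails for evanescent waves. They retain $q\sim1/a$ at arbitrarily low frequency and enter with the scale-invariant weight $k_BT\,d\omega/\omega$.

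When the propagating fraction is found by subtraction, any deficit in the evanescent integral is assigned to it. There are two possible sources of such a deficit. First, the magnetic response occupies the narrow interval $2a\omega/c<10^{-3}$, which a quadrature can miss. Second, the piecewise permeability violates the Kramers–Kronig relations, so its real-frequency and Matsubara forces need not coincide. We cannot tell how much each source contributed. Equation (12) holds in either case.

These results do not resolve the Casimir puzzle, but they restrict where a resolution can lie. For $a\le1$ μm at 300 K, Eq. (11) gives $B(10^{13}\,{\rm rad/s})<10^{-3}F_*$. No passive modification of the reflection of propagating waves below this frequency can change the force by more than that amount per polarization. An independent test relevant to Ni should therefore measure TE reflection of low-frequency evanescent waves with $q\sim1/a$, rather than of the propagating waves proposed in Ref. [16].

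## 8. Conclusions

We have expressed the evanescent and propagating fractions of the Casimir force exactly through imaginary frequencies, for arbitrary passive layered plates. The zero-frequency reflection coefficients enter only the evanescent fraction. Low-frequency propagating waves obey a bound independent of the plate material.

For Au-Ni and Ni-Ni plates, the magnetic effect is carried by TE evanescent waves, with the errors bounded in Eq. (25). The same waves carry the Drude–plasma difference that persists at vanishing relaxation. Both Drude fractions also contain logarithmic cutoff terms, which cancel in the force.

The comparison of the two models thus gives no reason, specific to magnetic metals, to doubt the Drude description of propagating waves. For magnetic metals, as for nonmagnetic ones, the puzzle concerns the response to TE evanescent fields.

## References

1. H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).
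2. E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956).
3. M. Bordag, G. L. Klimchitskaya, U. Mohideen and V. M. Mostepanenko, *Advances in the Casimir Effect* (Oxford University Press, 2009).
4. R. S. Decca et al., Phys. Rev. D **75**, 077101 (2007).
5. A. A. Banishev, G. L. Klimchitskaya, V. M. Mostepanenko and U. Mohideen, Phys. Rev. Lett. **110**, 137401 (2013).
6. G. Bimonte, D. López and R. S. Decca, Phys. Rev. B **93**, 184434 (2016).
7. J. R. Torgerson and S. K. Lamoreaux, Phys. Rev. E **70**, 047102 (2004).
8. V. B. Svetovoy, *Evanescent character of the repulsive thermal Casimir force*, arXiv:0711.0841.
9. F. Intravaia and C. Henkel, *Casimir interaction from magnetically coupled eddy currents*, arXiv:0903.4771; *Mode contributions to the Casimir effect*, arXiv:0911.3490.
10. M. Bordag, J. Phys. A **39**, 6173 (2006).
11. F. Intravaia, C. Henkel and A. Lambrecht, *The role of surface plasmons in the Casimir effect*, arXiv:0706.1184.
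12. G. L. Klimchitskaya and V. M. Mostepanenko, *Casimir effect invalidates the Drude model for transverse electric evanescent waves*, arXiv:2310.14026.
13. M. Dhital, G. L. Klimchitskaya, V. M. Mostepanenko and U. Mohideen, *Precise experimental investigation of the reflection properties caused by s-polarized evanescent waves and the Casimir puzzle*, arXiv:2611.25856.
14. B. Geyer, G. L. Klimchitskaya and V. M. Mostepanenko, Phys. Rev. B **81**, 104101 (2010).
15. R. Guérout, A. Lambrecht, K. A. Milton and S. Reynaud, *The Lifshitz-Matsubara sum formula for the Casimir pressure between magnetic metallic mirrors*, arXiv:1508.01659.
16. G. L. Klimchitskaya, C. C. Korikov and V. M. Mostepanenko, *Why the Casimir force for magnetic metals computed by the Lifshitz theory using the Drude model disagrees with the measurement data*, arXiv:2602.16370.
17. W. Cauer, Bull. Amer. Math. Soc. **38**, 713 (1932).
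18. A. Bernland, A. Luger and M. Gustafsson, J. Phys. A **44**, 145205 (2011).
19. M. A. Leontovich, Sov. Phys. JETP **13**, 634 (1961).
20. A. Lambrecht, M.-T. Jaekel and S. Reynaud, *The Casimir force for passive mirrors*, arXiv:quant-ph/9801055.
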